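\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\mf}{\mathfrak}

\title{The Vector-like Twin Higgs from an Exact Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the vector-like twin Higgs requires no explicit breaking of the twin $\Z_2$. It arises at the global minimum of a renormalizable, exactly mirror-symmetric gauge theory in which leptons carry their own color. In the twin sector the two colors are locked together, and the twin leptons become the vector-like partners of the twin quarks. Quadratic divergences in the pseudo-Goldstone Higgs mass then cancel to all loop orders, the wrong-Higgs coupling of the twin top is bounded by the tau Yukawa coupling, and the same vacuum supplies the asymmetry needed for $v\ll f$. We prove that this vacuum occurs for an open set of couplings, and that our gauge algebra is the unique smallest one that allows a lepton-free twin sector.
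\end{abstract}

\tableofcontents

\section{Introduction}

The absence of colored top partners at the LHC has made the twin Higgs \cite{CGH} a leading approach to the little hierarchy problem; see \cite{review} for a review. Its Higgs mass is protected by a $\Z_2$ that exchanges the Standard Model (SM) with a hidden copy. An exact copy predicts too much dark radiation and the wrong Higgs couplings, so realistic models make the two sectors differ. The fraternal twin Higgs \cite{fraternal}, for example, keeps only the third twin generation.

Craig, Knapen, Longhi and Strassler \cite{CKLS} showed that the twin quarks can instead be vector-like under the twin gauge group $SU(3)'\times SU(2)'$. Their top sector is
\begin{equation}\label{eq:CKLS}
-\mathcal L\supset y_t Hqu+y_tH'q'u'+M_Q\,\bar q'q'+M_U\,u'\bar u'+\text{h.c.}
\end{equation}
It cancels the one-loop quadratic divergence and is anomaly free with no twin leptons. The construction needs three further inputs.
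\begin{itemize}
\item The fields $\bar q',\bar u'$ have no SM counterparts, so the $\Z_2$ is broken hard and cannot enforce equal couplings and cutoffs. The UV completions of \cite{CKLS} keep an explicit breaking. Their quiver imposes the $\Z_2$ on two of its four nodes, and their orbifold breaks it on a brane.
\item The ``wrong-Higgs'' coupling $\tilde y_tH'^\dagger\bar q'\bar u'$ spoils the cancellation and must be suppressed.
\item A separate $\Z_2$-breaking scalar mass is needed to put the weak scale $v$ below the twin scale $f$.
\end{itemize}

Another line of work keeps the $\Z_2$ exact and breaks it spontaneously. This has been done in the Higgs sector \cite{BEG,CGMS}, by breaking twin hypercharge \cite{BV}, and by breaking an extended color group in the visible sector \cite{extended}. In these models the twin copies of the SM quarks remain chiral. They can be given electroweak-invariant masses by breaking twin color \cite{LW,BHV}, but then $SU(3)'$ is lost. The brother Higgs \cite{ST} has a very small twin sector, and examples of a $\Z_2$-symmetric origin, but it is strongly coupled and has no $SU(2)'$. We know of no exactly symmetric theory that yields the vector-like twin Higgs.

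In this paper we construct one. We give the leptons of both sectors their own $SU(3)_\ell$ color. In the visible sector this group is broken in the usual way, leaving the SM fermions. In the twin sector it is locked to ordinary color, and \emph{the twin leptons become the fields $\bar q',\bar u'$ of \eqref{eq:CKLS}.} This accounts for the presence of vector-like partners and the absence of twin leptons at once, and it removes all three inputs above. We also show that the gauge algebra and the charged fermion content are minimal, in a sense made precise below. We do not reduce the usual $f^2/2v^2$ tuning, and the naturalness bound of \cite{CKLS} on $M_{Q,U}$ is unchanged.

Several ingredients are borrowed. Leptonic color and its visible breaking pattern are due to Foot and Lew \cite{FL,CFV}. Mirror-symmetric potentials with different breaking patterns in the two sectors were built as sums of squares by Lonsdale and Volkas \cite{LV}. Vector-like twin masses come from a link field in the quiver of \cite{CKLS}, and twin quarks are paired with twin leptons, after color breaking, in \cite{LW,BHV}. The breaking of twin hypercharge and the transmission of $\Z_2$ breaking to the Higgs follow \cite{BV}. That chirality can depend on which copy of a group is left unbroken is familiar from string theory \cite{DZ}.

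Section~\ref{sec:model} defines the theory and finds its vacuum, and Section~\ref{sec:spectrum} derives the spectrum. We study radiative corrections in Section~\ref{sec:nat} and the new experimental consequences in Section~\ref{sec:pheno}. Minimality is proved in Section~\ref{sec:min}, and Section~\ref{sec:conc} contains our conclusions. Two appendices complete the vacuum analysis and the loop calculations.

\section{Twin Leptons as Vector-like Partners}\label{sec:model}

A mirror copy of the SM has a net number of three $(\mathbf3,\mathbf2)$ multiplets. No scalar expectation value that preserves its $SU(3)\times SU(2)$ can change this number. We must therefore enlarge the gauge group, so that the two sectors can leave different subgroups unbroken.

\subsection{The model}

The gauge group is $G\times G'$, where each factor is
\begin{equation}
SU(3)_c\times SU(3)_\ell\times SU(2)\times U(1)_X ,
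\end{equation}
with couplings $g_3,g_\ell,g_2,g_X$. An exact $\Z_2$ exchanges primed and unprimed fields. Each sector has three generations of left-handed Weyl fermions and five scalars:
\begin{equation}\label{eq:fields}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|ccc||ccc|cc}
 &q&u&d&L&E&N&H&\chi&\Phi&\eta&s\\\hline
SU(3)_c&3&\bar3&\bar3&1&1&1&1&1&3&1&1\\
SU(3)_\ell&1&1&1&\bar3&3&3&1&\bar3&\bar3&1&1\\
SU(2)&2&1&1&2&1&1&2&1&1&1&1\\
X&\frac16&-\frac23&\frac13&-\frac16&\frac23&-\frac13&\frac12&\frac13&0&1&0\\
P&-&-&-&+&+&+&+&+&-&+&-
\end{array}
\end{equation}
The field $s$ is real, and $P$ is a baryon parity, imposed separately in each sector. We also include three gauge-singlet fermions $S$, which are shared by the sectors and are even under all the discrete symmetries.

The mechanism itself uses only $H$, $\chi$ and $\Phi$. The other fields remove light states: $\eta$ gives mass to the twin photon, $s$ to the would-be Goldstone boson of twin baryon number, and $S$ to the right-handed neutrinos.

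The $SU(3)^3$ and $SU(3)^2X$ anomalies vanish for each color group as they do for the SM quarks. The $SU(2)^2X$, $X^3$ and gravitational anomalies cancel between $(q,u,d)$ and $(L,E,N)$. Each $SU(2)$ has 18 doublets, so there is no global anomaly.

The most general renormalizable fermion couplings are
\begin{align}\label{eq:yuk}
-\mathcal L\supset{}&\Big[\,Y_UHqu+Y_DH^\dagger qd+Y_EH^\dagger LE+Y_NHLN\nonumber\\
&\ +\kappa_Q\,L\Phi^\dagger q+\kappa_U\,u\Phi E+\kappa_D\,d\Phi N\\
&\ +\tfrac12h_L\,\chi LL+h_R\,\chi^\dagger EN+h_S\,\chi NS+\text{mirror}\,\Big]+\tfrac12M_SSS+\text{h.c.}\nonumber
\end{align}
All coefficients are $3\times3$ flavor matrices. The $h_L$ and $h_R$ terms are contracted with the $\epsilon$ tensor of $SU(3)_\ell$. We impose no quark-lepton exchange symmetry, and we neglect kinetic mixing between the two $U(1)$ factors.

The allowed scalar operators are the squared norms of the fields and their pairwise products, together with $\tr(\Phi^\dagger\Phi)^2$, $|\Phi\chi^\dagger|^2$ and $s\det\Phi$, all in $\Z_2$-symmetric combinations. There are no linear or cubic terms.

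\subsection{The vacuum}\label{sec:vac}

We want the configuration
\begin{equation}\label{eq:vac}
\begin{aligned}
&\chi=(0,0,v_\chi),&&\Phi=0,&&\eta=s=0,&&|H|^2=v^2/2,\\
&\chi'=0,&&\Phi'=w\mathbf 1,&&\eta'=s'=w,&&|H'|^2=(f^2-v^2)/2 .
\end{aligned}
\end{equation}
The three twin expectation values are set equal only to shorten formulas.

\emph{For any $v_\chi,w>0$ and $0<v<f$ there is a renormalizable, $\Z_2$-symmetric potential whose only global minima are \eqref{eq:vac} and its symmetry images, with no massless physical scalar. The breaking pattern and the absence of massless scalars persist under arbitrary small changes of all allowed couplings.}

To see this, let $x=|\chi|^2/v_\chi^2$ and $x'=|\chi'|^2/v_\chi^2$, and write $\|A\|^2=\tr A^\dagger A$. Consider
\begin{equation}\label{eq:V0}
V_0=\lambda_1v_\chi^4\,(x+x'-1)^2+U+U'+V_H ,
\end{equation}
where $U'$ is the mirror image of
\begin{align}
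U={}&\lambda_2|\chi|^2\big(\|\Phi\|^2+|\eta|^2+s^2\big)
+\lambda_3\Big[\|\Phi^\dagger\Phi-w^2x'\mathbf 1\|^2+(|\eta|^2-w^2x')^2\nonumber\\
&+(s^2-w^2x')^2+\|\adj\Phi-s\,\Phi^\dagger\|^2\Big],
\end{align}
and
\begin{equation}\label{eq:VH}
V_H=\lambda\Big[|H|^2+|H'|^2-\frac{f^2}{2}\Big]^2
+\frac\delta2\Big[|H|^2-|H'|^2+\frac{f^2-2v^2}{2}\,(x-x')\Big]^2 .
\end{equation}
All five quartic couplings are positive. The adjugate matrix $\adj\Phi$ is quadratic in $\Phi$ and has the gauge transformation of $\Phi^\dagger$. The last bracket in \eqref{eq:VH} is odd under $\Z_2$. Hence $V_0$ is a quartic polynomial with all the required symmetries.

Every term is non-negative and vanishes at \eqref{eq:vac}, so the global minima are the common zeros of all terms. At such a zero $s^2=w^2x'$ and $xs^2=0$, which gives $xx'=0$. Since $x+x'=1$, we may use the $\Z_2$ to set $x=1$ and $x'=0$. It follows that $\Phi=\eta=s=0$, that $|\eta'|=|s'|=w$, and that $\Phi'=w\Omega$ with $\Omega$ unitary. Because $\adj\Phi'=w^2(\det\Omega)\,\Omega^\dagger$, the last term of $U'$ requires $\det\Omega=s'/w=\pm1$. We fix the sign with $P'$, and then use gauge transformations to set $\Omega=\mathbf 1$, $\eta'=w$ and $\chi=(0,0,v_\chi)$. Finally, $V_H=0$ fixes $|H|$ and $|H'|$, whose directions are gauge degrees of freedom. The minima therefore form the single orbit of \eqref{eq:vac}.

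Appendix~\ref{app:open} shows that the Hessian is positive transverse to this orbit and that the result is stable under perturbations. The special form of \eqref{eq:V0} is thus a convenience, and the breaking pattern requires no relation among couplings.

\section{Spectrum and Example Models}\label{sec:spectrum}

\subsection{The visible sector}

The expectation value of $\chi$ breaks $SU(3)_\ell\times U(1)_X$ to $SU(2)_\ell\times U(1)_Y$, where
\begin{equation}
Y=X+T,\qquad T=\mathrm{diag}\big(-\tfrac16,-\tfrac16,\tfrac13\big)\ \text{on the }\mathbf3,\qquad
\frac1{g_Y^2}=\frac1{g_X^2}+\frac1{3g_\ell^2}.
\end{equation}
The third color components of $L,E,N$ have $Y=-\frac12,1,0$. They are the SM leptons and the right-handed neutrinos, and $Y_E$ is the charged-lepton Yukawa matrix.

The other two components have electric charge $\pm\frac12$ and acquire the masses $M_L=h_Lv_\chi$ and $M_R=h_Rv_\chi$. They are confined by $SU(2)_\ell$, under which all SM fields are neutral \cite{FL,CFV}. The right-handed neutrinos pair with $S$ through $M_N=h_Sv_\chi$, leaving light neutrino masses of order $Y_N^2v^2M_S/M_N^2$.

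The light fermions are therefore exactly those of the SM. There are no new QCD-colored fermions or vectors. The unbroken parity $P$ acts on SM fields as $(-1)^{3B}$, so the proton is stable in perturbation theory.

\subsection{The twin sector}

The expectation value of $\Phi'$ breaks $SU(3)_c'\times SU(3)_\ell'$ to the diagonal subgroup $SU(3)'$. Its coupling and the mass of the heavy octet are
\begin{equation}\label{eq:g3}
\frac1{g_3'^2}=\frac1{g_3^2}+\frac1{g_\ell^2},\qquad M_8^2=(g_3^2+g_\ell^2)\,w^2 .
\end{equation}
The field $\eta'$ gives the $U(1)'_X$ boson the mass $\sqrt2\,g_Xw$. It appears in the potential only through $|\eta'|^2$, so twin hypercharge survives as a global symmetry of the remaining fields. This is the symmetry structure assumed in \cite{CKLS}.

Under $SU(3)'\times SU(2)'$ and twin hypercharge, the fields
\begin{equation}
\bar q'\equiv L'\sim(\bar{\mathbf3},\mathbf2)_{-1/6},\qquad
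\bar u'\equiv E'\sim(\mathbf3,\mathbf1)_{2/3},\qquad
\bar d'\equiv N'\sim(\mathbf3,\mathbf1)_{-1/3}
\end{equation}
are the conjugates of $q',u',d'$. \emph{Every twin fermion is a vector-like quark, and there are no twin leptons at any mass.} The singlets $S$ do not mix with twin fermions, because $\chi'=0$. The couplings \eqref{eq:yuk} become
\begin{align}\label{eq:twinlag}
-\mathcal L\supset{}&Y_UH'q'u'+Y_DH'^\dagger q'd'+M_Q\,\bar q'q'+M_U\,u'\bar u'+M_D\,d'\bar d'\nonumber\\
&+Y_EH'^\dagger\bar q'\bar u'+Y_NH'\bar q'\bar d'+\text{h.c.},\qquad M_{Q,U,D}=\kappa_{Q,U,D}\,w .
\end{align}
The first line is the vector-like twin Higgs, with arbitrary mass matrices. The second line contains the wrong-Higgs couplings, which the $\Z_2$ identifies with the visible lepton Yukawa matrices. In particular $\tilde y_t$ is a matrix element of $Y_E$ between unit vectors in flavor space, so at tree level
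\begin{equation}
|\tilde y_t|\le y_\tau\simeq0.01 .
\end{equation}
For generic couplings every twin field is massive except the $SU(3)'$ gluons, which confine.

Both example spectra of \cite{CKLS} follow from a choice of the $\kappa$ matrices.
\begin{itemize}
\item \textbf{Minimal model:} Take $\kappa_Q$ and $\kappa_U$ diagonal in the basis where $Y_U$ is diagonal. Take their third entries smaller than their other entries and than the singular values of $\kappa_D$. The light twin fermions are then two tops and one bottom, described by \eqref{eq:CKLS}.
\item \textbf{Three-generation model:} Take $\kappa_{Q,U}\sim0.1$ and $\kappa_D$ larger. For $w$ of a few TeV, three generations of $q'$ and $u'$ have vector-like masses of a few hundred GeV.
\end{itemize}

All the non-abelian couplings are asymptotically free. With $\beta_g=-bg^3/16\pi^2$, the fields \eqref{eq:fields} give $b=\frac{13}2$, $\frac{19}3$ and $\frac76$ for $SU(3)_c$, $SU(3)_\ell$ and $SU(2)$.

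\section{Naturalness}\label{sec:nat}

We now take $\delta\ll\lambda$, so that the Higgs is a pseudo-Goldstone boson of the approximate $SU(4)$ acting on $(H,H')$. Its potential depends on the Higgs mass terms only through $f$ and the $\Z_2$-odd combination
\begin{equation}
m_-^2\equiv m_H^2-m_{H'}^2 ,
\end{equation}
evaluated in the background of the heavy scalars. From \eqref{eq:VH},
\begin{equation}\label{eq:target}
m_h^2\simeq4\delta v^2\Big(1-\frac{v^2}{f^2}\Big),\qquad m_-^2=\delta\,(f^2-2v^2).
\end{equation}
For $f=1$ TeV this requires $\delta\simeq0.07$ and $m_-^2\simeq0.06\ \text{TeV}^2$.

\subsection{Cancellation to all orders}

Use any gauge-invariant regulator that treats the two sectors alike. A spontaneously broken theory is renormalized by the counterterms of its symmetric phase \cite{Collins}. Power divergences multiply only invariant operators of dimension below four. The only such operator containing a Higgs field is $|H|^2+|H'|^2$, which is $SU(4)$ symmetric. The other scalar mass terms renormalize the heavy scales.

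\emph{At fixed $f$ and fixed heavy scales, the pseudo-Goldstone potential therefore has no quadratic divergence at any loop order.} This argument is not available for \eqref{eq:CKLS} alone or for the quiver of \cite{CKLS}, where no symmetry forbids the counterterm $|H|^2-|H'|^2$.

At one loop, for instance, the fermions give
\begin{equation}
V\supset-\frac{3\Lambda^2}{8\pi^2}\Big(\|Y_U\|^2+\|Y_D\|^2+\|Y_E\|^2+\|Y_N\|^2\Big)\big(|H|^2+|H'|^2\big).
\end{equation}
The divergence from the wrong-Higgs couplings is matched by that from the three colors of visible leptons, whatever the size of those couplings. As in any twin Higgs model, $f^2$ itself remains sensitive to the cutoff $\Lambda$.

\subsection{Threshold corrections}

At tree level $m_-^2$ comes from the $\Z_2$-symmetric quartics
\begin{equation}
V\supset\frac12\big(|H|^2-|H'|^2\big)\sum_{\phi=\chi,\Phi,\eta,s}\rho_\phi\big(|\phi|^2-|\phi'|^2\big).
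\end{equation}
In \eqref{eq:VH} we have $\rho_\chi=m_-^2/v_\chi^2$, which is about $2\times10^{-3}$ for $v_\chi=5$ TeV. We must check that loops do not generate much larger values.

Set $\rho_\phi=0$ and keep only $y_t$ among the Higgs Yukawa couplings. The calculation in Appendix~\ref{app:loops} gives
\begin{align}\label{eq:logs}
\frac{\partial m_-^2}{\partial\log\Lambda^2}={}&-\frac{3y_t^2}{8\pi^2}\big(M_{Q,3}^2+M_{U,3}^2\big)
+\frac{3g_X^4}{32\pi^2}\Big(w^2-\frac{v_\chi^2}{9}\Big)\nonumber\\
&-\frac{3y_t^2g_3^4}{16\pi^4}\,w^2+\frac{9g_2^4}{256\pi^4}\big(\|M_L\|^2-3\|M_Q\|^2\big),
\end{align}
where $M_{Q,3}^2=(M_Q^\dagger M_Q)_{33}$ and $M_{U,3}^2=(M_UM_U^\dagger)_{33}$. The first line is the complete one-loop result in this limit. The second line contains all two-loop terms that survive when $M_{Q,3}$, $M_{U,3}$ and $g_X$ vanish. The first term is the correction found in \cite{CKLS}, and the others are the cost of our completion.

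As an illustration take
\begin{equation}\label{eq:bench}
w=4\ \text{TeV},\qquad v_\chi=5\ \text{TeV},\qquad M_{Q,3}=M_{U,3}=450\ \text{GeV},
\end{equation}
with the other twin quarks at 750 GeV and the heavy visible leptons at 3 TeV. For $(y_t,g_3,g_\ell,g_2,g_X)=(0.8,\,1.0,\,2,\,0.63,\,0.37)$, the four terms in \eqref{eq:logs} are
\begin{equation}
(-0.010,\ +0.002,\ -0.020,\ +0.001)\ \text{TeV}^2 .
\end{equation}
For $\Lambda=10$ TeV the first term is multiplied by a logarithm of about 6, and the second and fourth by logarithms of 2 to 3. The third runs only above $M_8\simeq9$ TeV, so it should be read as an estimate of a threshold whose finite part we have not computed. Each new contribution is then smaller than the one already present in \cite{CKLS}, and smaller than the value of $m_-^2$ required by \eqref{eq:target}. At this accuracy, making the $\Z_2$ exact does not change the order of the tuning. The heavy scalar masses receive gauge corrections of about $g_\ell^2\Lambda^2/4\pi^2\simeq(3\ \text{TeV})^2$, so the scales \eqref{eq:bench} are also natural.

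It was noted in \cite{CKLS} that the vector-like top masses push $m_-^2$ in the wrong direction to explain $v\ll f$. Our theory also has vector-like masses on the visible side, and these push the other way. For $Y_N=y_N\mathbf 1$, the right-hand side of \eqref{eq:logs} gains the one-loop term
\begin{equation}\label{eq:yN}
\frac{y_N^2}{8\pi^2}\Big(2\|M_L\|^2+2\|M_R\|^2+\|M_N\|^2-3\|M_Q\|^2-3\|M_D\|^2\Big).
\end{equation}
At the point above this is $+1.6\,y_N^2\ \text{TeV}^2$. A coupling $y_N\sim0.2$ thus gives the sign and size needed to generate $v\ll f$ radiatively, starting from $\rho_\phi=0$ at the cutoff. Neutrinos remain light if $M_S$ is small, as in the inverse seesaw \cite{MV}.

\section{Phenomenology}\label{sec:pheno}

Twin states are produced through the Higgs portal as described in \cite{CKLS}. The exact $\Z_2$ has three further consequences.

\paragraph{Twin masses and kaon decays.} The couplings that give mass to the twin quarks are leptoquark couplings in the visible sector. The $SU(2)_\ell$-singlet part of $\Phi$ is a scalar $(\mathbf3,\mathbf1)_{-1/3}$ of mass $m_{LQ}$. Its exchange generates
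\begin{equation}
C_{ab}\,(\bar s_L\gamma^\mu d_L)(\bar\nu_{b}\gamma_\mu\nu_{a}),\qquad
C_{ab}=\frac{(\kappa_d)_a(\kappa_s)_b^*}{2m_{LQ}^2},
\end{equation}
where $\kappa_d$ and $\kappa_s$ are columns of $\kappa_Q$ in the down-quark mass basis. Define $\overline M^2=w^2|\kappa_d||\kappa_s|$, so that $\overline M$ is the mean vector-like mass of the first two twin doublets. Then $\|C\|=\overline M^2/(2w^2m_{LQ}^2)$.

The SM contribution is approximately $C_0\delta_{ab}$, with $|C_0|\simeq(88\ \text{TeV})^{-2}$ \cite{BBL}. Since $C$ has rank one, $|\tr C|\le\|C\|$. Summing over neutrino flavors gives
\begin{equation}
\frac{\mathrm{Br}(K^+\to\pi^+\nu\bar\nu)}{\mathrm{Br}_{\rm SM}}
=\frac{\|C_0\mathbf 1+C\|^2}{3|C_0|^2}\ \ge\ \frac23+\frac13\Big(\frac{\|C\|}{|C_0|}-1\Big)^2
\end{equation}
for any lepton flavor structure. Taking a ratio below about 2 as representative of the NA62 measurement \cite{NA62}, we find $\|C\|\lesssim3|C_0|$, or
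\begin{equation}
\overline M\lesssim\frac{w\,m_{LQ}}{36\ \text{TeV}} .
\end{equation}
A visible decay thus bounds the twin spectrum from above. For $w=4$ TeV and $m_{LQ}=7$ TeV the bound is about 0.8 TeV. In the natural region, the extra doublets of the minimal model can be heavier than the light one only by a factor of a few. Other flavor observables, such as $\mu\to e$ conversion and $\pi\to e\nu$, constrain the textures of the $\kappa$ matrices. We have not performed a global fit.

\paragraph{A leptophilic vector.} The neutral vector of broken leptonic color has $M^2=\frac29(g_X^2+3g_\ell^2)v_\chi^2$. For $g_\ell\gg g_X$ it couples vectorially to the SM charged leptons with strength $g=g_\ell/\sqrt3$, so that $M/g=\sqrt2\,v_\chi$. The LEP contact-interaction limit $M/g\gtrsim6$ TeV \cite{CDDT} gives $v_\chi\gtrsim4$ TeV.

\paragraph{Long-lived twin glueballs.} Equation \eqref{eq:g3} predicts $g_3'<g_3$, by about 10\% for $g_\ell=2$, which lowers the twin confinement scale. Moreover, the twin top mass matrix of the minimal model has determinant $M_QM_U-y_t\tilde y_t|H'|^2$. By the low-energy theorem \cite{SVVZ}, the Higgs coupling to soft twin gluons is proportional to the logarithmic derivative of this determinant, and hence to $\tilde y_t$. Glueballs much lighter than both twin tops are therefore longer lived than in the fraternal model.

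\section{On the Minimality of the Construction}\label{sec:min}

Consider any weakly coupled theory in which a $\Z_2$ exchanges two sectors, each with a compact gauge algebra $\mf g$. We assume that each fermion and Higgs multiplet is charged under at most one sector, and we use the $\Z_2$ to identify the two copies of $\mf g$. Let $R$ be the representation of the left-handed fermions of one sector, omitting gauge singlets.

Suppose that, above the scale $f$, the vacuum preserves the SM algebra $\mf c\oplus\mf w\oplus\mf y\cong\su(3)\oplus\su(2)\oplus\mf u(1)$ in one sector and $\mf c'\oplus\mf w'\cong\su(3)\oplus\su(2)$ in the other. We require the following.
\begin{itemize}
\item[(a)] \textbf{Visible sector:} Under the SM algebra, $R$ is three generations plus a self-conjugate representation.
\item[(b)] \textbf{Twin sector:} Under $\mf c'\oplus\mf w'$, $R$ is self-conjugate and contains only color triplets and antitriplets.
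\item[(c)] \textbf{Higgs:} One irreducible representation $\mathcal H$ of $\mf g$ contains both a visible $(\mathbf1,\mathbf2)_{1/2}$ and a twin $(\mathbf1,\mathbf2)$.
\end{itemize}
Condition (c) says that the Higgs and its twin lie in mirror multiplets. Condition (b) excludes twin leptons of any mass, so theories in which they are merely heavy are not covered.

\emph{Under these conditions $\dim\mf g\ge20$, with equality only for $\mf g=\su(3)\oplus\su(3)\oplus\su(2)\oplus\mf u(1)$. If in that case $[\mf c,\mf c']\neq0$, then $\dim R\ge72$, with equality only for the non-abelian fermion representations in \eqref{eq:fields}, up to conjugation conventions.}

The extra hypothesis says that twin color overlaps with the mirror image of QCD. Without it the two strong couplings would be unrelated. Our model attains both bounds.

\subsection{The gauge algebra}

By (a), $R$ contains $\mf c$-singlets, namely the leptons. By (b), it contains no $\mf c'$-singlets. The subalgebras $\mf c$ and $\mf c'$ are therefore not conjugate in $\mf g$.

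Suppose $\dim\mf g\le20$. The possible simple ideals are $\su(2)$, $\su(3)$, $\mf{so}(5)$, $\mf g_2$ and $\su(4)$. The smallest faithful real representation of $\su(3)$ has dimension 6, so $\su(3)$ does not embed in $\su(2)$ or $\mf{so}(5)$. An $\su(3)$ subalgebra of $\su(4)$ or $\mf g_2$ must fix a unit vector in the $\mathbf4$ or the real $\mathbf7$, and by dimension it is the full stabilizer of that vector. Both groups act transitively on the unit vectors, so in each case all such subalgebras are conjugate.

Two non-conjugate $\su(3)$ subalgebras thus require two ideals from the list $\su(3)$, $\mf g_2$, $\su(4)$, of dimensions 8, 14 and 15. The only possibility is
\begin{equation}
\mf g=\su(3)_1\oplus\su(3)_2\oplus\mf k,\qquad\dim\mf k\le4 .
\end{equation}
Each of $\mf c,\mf c'$ is either one of the two $\su(3)$ ideals, or is diagonal, meaning that it projects onto both.

Suppose $\mf c'$ is diagonal. A component $(r_1,r_2)$ of $R$ then restricts to $r_1\otimes r_2$ or $r_1\otimes\bar r_2$. This product contains the representation whose highest weight is the sum of the two highest weights. By (b), one of $r_1,r_2$ must then be trivial and the other three-dimensional. Such an $R$ has no singlet under any diagonal subalgebra, so $\mf c$ is not diagonal.

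Hence at least one of $\mf c,\mf c'$ is an ideal, say $\su(3)_1$. The other is different from it, and so projects onto $\su(3)_2$. By (c), $\mathcal H$ contains a singlet of each. The first singlet forces $\su(3)_1$ to act trivially on $\mathcal H$, and the second then forces $\su(3)_2$ to act trivially. So $\mf g$ acts on $\mathcal H$ through $\mf k$ alone. But $\mf w\oplus\mf y$ acts faithfully on the Higgs doublet, and therefore embeds in $\mf k$. This gives $\mf k=\su(2)\oplus\mf u(1)$ and $\dim\mf g=20$.

\subsection{The fermions}

If $[\mf c,\mf c']\ne0$, the two subalgebras are not both ideals, so exactly one is diagonal.

Suppose first that $\mf c$ is diagonal and $\mf c'$ is an ideal. Every component of $R$ is a triplet or antitriplet of that ideal. It contains a $\mf c$-singlet only if it is also three-dimensional under the other ideal, so each singlet comes with nine Weyl fields. The SM has nine colorless Weyl fermions, and hence $\dim R\ge81$.

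Suppose instead that $\mf c=\su(3)_1$ and $\mf c'$ is diagonal. We saw that $R=R_1\oplus R_2$, where $R_i$ consists of triplets and antitriplets of $\su(3)_i$ that are singlets of the other $\su(3)$. Both $\mf w$ and $\mf w'$ act on $R_1$ through the $\su(2)$ in $\mf k$. By (a), $R_1$ contains a net three $(\mathbf3,\mathbf2)$ and six $(\bar{\mathbf3},\mathbf1)$ multiplets, which amount to 36 fields. By (b), $R_2$ must contain their conjugates. Thus $\dim R\ge72$, and equality leaves exactly the content $(q,u,d)$ and $(L,E,N)$.

\section{Conclusions}\label{sec:conc}

The vector-like twin Higgs can be a phase of an exactly mirror-symmetric theory. With leptonic color, the fields that appeared to break the $\Z_2$ are the mirror images of the visible leptons. The symmetry then enforces the equality of the top Yukawa couplings and the cancellation of quadratic divergences to all orders. It also ties the wrong-Higgs coupling to the tau mass, and its spontaneous breaking allows $v\ll f$. No smaller gauge algebra produces a lepton-free twin sector.

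Several questions remain open.
\begin{itemize}
\item The scales $f$, $w$ and $v_\chi$ must be stabilized near 10 TeV by supersymmetry or compositeness. Unlike \cite{CKLS}, we have not proposed such a completion. It can now be exactly $\Z_2$ symmetric.
\item We have not studied the cosmological history. There are no massless twin states, but the glueballs can be long lived. As in \cite{BV}, domain walls must be inflated away, and the charged scalar $\eta$ must be absent after reheating or decay through a higher-dimensional operator such as $\eta^\dagger Hqd$.
\item A full flavor analysis would turn visible data into further constraints on the twin mass matrices, and so on the twin cascade decays identified in \cite{CKLS}.
\end{itemize}

\appendix

\section{Stability of the Vacuum}\label{app:open}

Let $K$ be the compact group generated by the constant gauge transformations, $P$, $P'$ and the $\Z_2$. It acts orthogonally on the space of scalar fields. Let $\phi_0$ be the point \eqref{eq:vac}, with stabilizer $K_0$. Section~\ref{sec:vac} showed that $V_0\ge0$ vanishes exactly on the orbit $\mathcal O=K\phi_0$. We need two more properties of $V_0$.

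First, its homogeneous quartic part is positive definite. Each term contributes a non-negative quartic. The $\lambda_1$ contribution vanishes only for $\chi=\chi'=0$, and the $\lambda_3$ and $\lambda$ contributions then vanish only if all other fields do.

Second, the kernel of its Hessian at $\phi_0$ is the tangent space of $\mathcal O$. Each term has a positive semidefinite Hessian there, so a null vector must be null for every term. The $\lambda_2$ terms require $\delta\Phi=\delta\eta=\delta s=\delta\chi'=0$. For the squared terms, the first variation of the bracket must vanish. This gives
\begin{equation}
\delta|\chi|^2=\delta|H|^2=\delta|H'|^2=\delta|\eta'|^2=\delta s'=0,\qquad \delta\Phi'=iwA,\quad A=A^\dagger ,
\end{equation}
together with
\begin{equation}
0=\delta\big(\adj\Phi'-s'\Phi'^\dagger\big)=iw^2(\tr A)\,\mathbf 1 .
\end{equation}
The remaining variations move $\chi$ on $S^5$, $H$ and $H'$ on two copies of $S^3$, $\eta'$ on a circle, and $\Phi'$ on $w\,SU(3)$. All of them are gauge directions.

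Now let $V$ be any $K$-invariant polynomial of degree at most four. Choose a $K$-invariant tubular neighborhood $\mathcal T$ of $\mathcal O$, and let $D$ be its closed normal disc at $\phi_0$. Take $\mathcal T$ thin enough that $V_0|_D$ has positive definite Hessian throughout $D$. By the first property, $V_0\ge\epsilon(1+|\phi|^4)$ outside the interior of $\mathcal T$, for some $\epsilon>0$.

If the coefficients of $V$ are close enough to those of $V_0$, then all global minima of $V$ lie in the interior of $\mathcal T$, and $V|_D$ still has positive definite Hessian. Every orbit in $\mathcal T$ meets $D$, so the global minima form the orbit of the unique minimum $\phi_*$ of $V|_D$.

The group $K_0$ preserves $D$ and $V$, so by uniqueness it fixes $\phi_*$. Conversely, any element that fixes $\phi_*$ fixes its projection $\phi_0$ on $\mathcal O$. The unbroken group is therefore exactly $K_0$. This group contains visible color, $SU(2)_\ell$, electromagnetism, $P$ and $SU(3)'$. Hence $\phi_*$ again has $\Phi=\eta=s=\chi'=0$ and $\Phi'\propto\mathbf 1$, with the nonzero expectation values slightly shifted. The transverse Hessian is positive, so all physical scalars are massive. This completes the proof of the statement in Section~\ref{sec:vac}, which concerns the tree-level potential.

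\section{Logarithmic Corrections}\label{app:loops}

\paragraph{One loop.} In Landau gauge the logarithmic divergence from fermions and vectors is \cite{CW}
\begin{equation}
V_1=\frac{\log\Lambda^2}{64\pi^2}\Big[2\tr(\mathcal M^\dagger\mathcal M)^2-3\tr M_V^4\Big],
\end{equation}
where $\mathcal M$ is the symmetric Weyl mass matrix. For $\rho_\phi=0$ the scalar potential is invariant under $H\leftrightarrow H'$ alone, so scalar loops do not contribute to $m_-^2$.

Write $\mathcal M=\mathcal A+\mathcal B$, where $\mathcal B$ is linear in the Higgs fields. The part of $\tr(\mathcal M^\dagger\mathcal M)^2$ quadratic in $\mathcal B$ is
\begin{equation}
4\tr(\mathcal A^\dagger\mathcal A\,\mathcal B^\dagger\mathcal B)+2\,\mathrm{Re}\tr(\mathcal A^\dagger\mathcal B)^2 .
\end{equation}
When only $y_t$ and $y_N$ are kept the second term vanishes, because $\mathcal A$ has no $uu$, $uN$ or $NN$ entries. Each color and flavor of a coupling $yH\psi_1\psi_2$ then adds
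\begin{equation}
\frac{y^2}{8\pi^2}\big[(\mathcal A^\dagger\mathcal A)_{11}+(\mathcal A^\dagger\mathcal A)_{22}\big]\log\Lambda^2
\end{equation}
to the mass term of its Higgs doublet. Applied to the twin top, this gives the first term of \eqref{eq:logs}. Applied to $HLN$ and $H'\bar q'\bar d'$, it gives \eqref{eq:yN}.

The only entry of $M_V^2$ that depends both on a Higgs doublet and on a heavy scalar is the $XX$ entry. It equals $\frac12g_X^2|H|^2+\frac29g_X^2v_\chi^2$ in the visible sector and $\frac12g_X^2|H'|^2+2g_X^2w^2$ in the twin sector. The cross terms in its square give the second term of \eqref{eq:logs}.

\paragraph{Two loops.} Set $\rho_\phi=g_X=M_{Q,3}=M_{U,3}=0$ and keep only $y_t$ among the Higgs Yukawa couplings. The bosonic Lagrangian is then invariant under the exchange of the two Higgs doublets and the two $SU(2)$ gauge fields alone. Vacuum diagrams with two fermion lines and one scalar line are also symmetric in $H\leftrightarrow H'$, since no fermion has Yukawa couplings to both a Higgs doublet and a heavy scalar. Only the diagram with a fermion loop and one vector line can contribute to $m_-^2$.

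Take a Dirac fermion of mass $m$ with vector couplings $t^a$, which include the gauge coupling. In Euclidean space this diagram is
\begin{equation}
V_2=\frac32\int\!\frac{d^4Q}{(2\pi)^4}\;Q^2\,\Pi(Q^2)\,\tr(t^at^b)\big[(Q^2+M_V^2)^{-1}\big]_{ab},
\end{equation}
with the standard vacuum polarization
\begin{equation}
\Pi(Q^2)=-\frac1{2\pi^2}\int_0^1\!dz\,z(1-z)\log\frac{m^2+z(1-z)Q^2}{\mu^2}.
\end{equation}
At large $Q$, the term of order $m^2$ in $Q^2\Pi$ is the finite constant $-m^2/2\pi^2$. Expanding the propagator to first order in $M_V^2$ gives
\begin{equation}\label{eq:master}
V_2\supset\frac{3}{64\pi^4}\,m^2\,\tr(t^at^b)\,(M_V^2)_{ab}\,\log\Lambda^2 .
\end{equation}

There are two ways for \eqref{eq:master} to involve both a Higgs doublet and a heavy scale. For the twin top, $m^2=y_t^2|H'|^2$, $(M_V^2)_{ab}=g_3^2w^2\delta_{ab}$ and $\tr(t^at^a)=4g_3^2$. This gives the third term of \eqref{eq:logs}. For a heavy Dirac doublet of mass $m$, $(M_V^2)_{ab}=\frac12g_2^2|H|^2\delta_{ab}$ and $\tr(t^at^a)=\frac32g_2^2$. Each such doublet adds $9g_2^4m^2\log\Lambda^2/256\pi^4$ to its Higgs mass term, in agreement with eq.~(21) of \cite{FPS}. The visible sector has three Dirac doublets with mass matrix $M_L$, and the twin sector has three colors of them with mass matrix $M_Q$. This gives the fourth term.

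\end{document}
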